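\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Claim}{Claim}

\def\demo{\noindent{\bf Proof.} }
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\S{{\mathbb S}}

\begin{document}

\title{On cyclic branched coverings of knots in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two inequivalent prime knots in integral homology $3$-spheres
have the same $p$-fold cyclic branched cover for at most three odd primes $p$.
The bound, which is two in the $3$-sphere, is attained. For a given odd prime
$p$, a prime knot shares its cover with at most one other knot but, unlike in
the $3$-sphere, this can happen for arbitrarily many $p$. For hyperbolic knots
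the results hold for all orders greater than two. For these orders, this
answers a question of Paoluzzi.
\end{abstract}

\section{Introduction}

By a \emph{knot} we mean a pair $(Y,K)$, often written $K$, where $Y$ is an
oriented integral homology $3$-sphere and $K\subset Y$ is an unoriented circle.
All diffeomorphisms preserve orientation, and two knots are \emph{equivalent}
if the pairs are diffeomorphic. For each $n\ge2$ there is a unique $n$-fold
cyclic cover $M_n(K)$ of $Y$ branched along $K$. A knot is \emph{prime} if its
exterior is irreducible, is not a solid torus, and contains no essential
annulus with meridional boundary.

Much is known about the extent to which these covers determine a prime knot in
$\S^3$. S. Kojima \cite{Ko1} showed that any two such knots are distinguished
by all covers of large order, while Y. Nakanishi \cite{Na} and M. Sakuma
\cite{Sa} showed that no single order serves for all knots. Hyperbolic knots
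are determined by any three covers, by work of B. Zimmermann \cite{Z1} and
L. Paoluzzi \cite{Pa1}. M. Boileau and L. Paoluzzi \cite{BP} proved that a prime
knot is determined by its $p$-fold cover for every odd prime $p$, with at most
two exceptions.

These results depend on the solution of the Smith conjecture. Paoluzzi
\cite[Question 1]{Pa2} asks whether they extend to knots in homology spheres,
and suggests that for this reason most of them will not. Our goal is to find
out what remains true.

\begin{Definition}
An \emph{$n$-twin} of a knot $(Y,K)$ is a knot $(Y',K')$, not equivalent to
it, such that $M_n(K')$ is diffeomorphic to $M_n(K)$.
\end{Definition}

The manifolds $Y$ and $Y'$ are allowed to differ. Our main result gives bounds
which depend on neither of them.

\begin{Theorem}\label{thm:main}
Let $K$ be a prime knot in an integral homology sphere.
\begin{enumerate}
\item[(i)] For each odd prime $p$, the knot $K$ has at most one $p$-twin.
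\item[(ii)] A given knot is a $p$-twin of $K$ for at most three odd primes $p$.
\item[(iii)] If $K$ is hyperbolic, it has at most one $n$-twin for each integer
$n\ge3$. A given knot is an $n$-twin of $K$ for at most three integers
$n\ge3$, and these are pairwise coprime.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
A prime knot and the homology sphere containing it are determined by any four
cyclic branched covers of distinct odd prime orders, for instance by those of
orders $3$, $5$, $7$ and $11$.
\end{Corollary}

Theorem \ref{thm:main} is sharp, even for knots lying in the same manifold.
Moreover the bound of \cite{BP} on the number of exceptional primes has no
analogue.

\begin{Theorem}\label{thm:examples}
Let $n_1,\dots,n_k\ge3$ be pairwise coprime, with $k\ge3$, and let $\Sigma$ be
the Seifert fibred homology sphere $\Sigma(n_1,\dots,n_k)$.
\begin{enumerate}
\item[(i)] Some hyperbolic knot in $\Sigma$ has an $n_i$-twin in $\Sigma$ for
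every $i$.
\item[(ii)] If $k=3$, there are two hyperbolic knots in $\Sigma$ which are
$n_i$-twins for $i=1,2,3$.
\end{enumerate}
\end{Theorem}

Thus the covers of orders $3$, $5$ and $7$, which determine every prime knot in
$\S^3$, do not determine the knots in $\Sigma(3,5,7)$. We do not treat covers
of order two, nor covers of composite order of non-hyperbolic knots.

Our starting point is the key idea of \cite{BP}. The deck groups of two twins
need not commute, but they can be made to commute on the pieces of the
$JSJ$-decomposition lying between their axes. Each twin then induces a
\emph{partial symmetry} of the other. On hyperbolic pieces this is
Zimmermann's Sylow argument \cite{Z1}. The statements about a single order are
obtained by adapting these two proofs. We also close up geometric pieces by
equivariant Dehn filling, as in \cite{BP} and \cite{BPZ}.

In $\S^3$ one goes on to bound the number of partial symmetries of one knot. By
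Theorem \ref{thm:examples}(i) this cannot be done here, so we compare the two
knots instead. A count of heights in the $JSJ$-trees singles out one piece of
each exterior, the same for all orders. In the essential case these two pieces
are hyperbolic, and each of $k$ common orders gives an identification between
their quotients. The identifications differ by $3$-cycles, so that the
alternating group of degree $k+1$ permutes the components of a hyperbolic
link. The structure of the stabiliser of a cusp then gives $k\le3$.

\section{Rotational symmetries of hyperbolic knots}

A \emph{rotation group} of a closed oriented $3$-manifold is a finite cyclic
group whose non-trivial elements all have the same circle, the \emph{axis}, as
fixed-point set. The deck group of $M_n(K)$ is a rotation group. If $n$ is a
power of a prime $q$, then $M_n(K)$ is a $\Z/q$-homology sphere.

\begin{Remark}\label{rem:axis}
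Let a finite group act on a closed $3$-manifold. The stabiliser of an oriented
circle is abelian of rank at most two, it is inverted by the elements which
reverse the circle, and the pointwise stabiliser is cyclic (compare
\cite[\S3]{BFMPZ}). So the centraliser of an element of order at least $3$ in a
rotation group is the stabiliser of the oriented axis. Hence two rotation groups
containing commuting elements of order at least $3$ have the same centraliser.
If they are also distinct and of the same order, then their axes are disjoint
and each acts freely on the axis of the other.
\end{Remark}

We use the following consequences of geometrisation. A finite group acting on a
hyperbolic manifold of finite volume, non-freely if the manifold is closed, is
conjugate to a group of isometries by a map homotopic to the identity
\cite{BLP}. Removing disjoint simple closed geodesics from a hyperbolic
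manifold leaves a hyperbolic manifold \cite{Ko2}. If $K$ is hyperbolic and
$n\ge3$, then $M_n(K)$ is hyperbolic, except that the $3$-fold cover of the
figure-eight knot in $\S^3$ is flat \cite{BLP,Du}.

We also use Smith theory, in the form given by Dotzel and Hamrick \cite{DH}. If
a finite $q$-group acts on a $\Z/q$-homology $3$-sphere, the fixed-point sets of
its subgroups are spheres, possibly empty, and the group embeds in $SO(4)$ in
such a way that these sets have the same dimensions as in $\S^3$.

\begin{Lemma}\label{lem:smith}
Let a finite $q$-group $P$ act on a $\Z/q$-homology $3$-sphere.
\begin{enumerate}
\item[(a)] If $q$ is odd, then $P$ is abelian and at most two of its subgroups
of order $q$ have fixed points.
\item[(b)] If $P\cong\Z/q\oplus\Z/q$, then $P$ preserves at most two oriented
circles, and each is the axis of a subgroup of order $q$.
\end{enumerate}
\end{Lemma}

\demo
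Part (a) holds in $SO(4)$. In (b), $P$ cannot act faithfully on an oriented
circle, so each such circle is an axis. If there are three axes, the linear
model shows that $P$ has a fixed point. This point lies on all three circles,
so $P$ fixes each of them pointwise, which is absurd.
\qed

\bigskip

The next lemma follows \cite{Z1}.

\begin{Lemma}\label{lem:sylow}
Let a finite group $G$ act on a closed $3$-manifold $M$ and let $n\ge3$. Consider
the rotation groups of order $n$ in $G$ whose quotient is an integral homology
sphere, and let $C$ be one of them. Each of them is conjugate into the
centraliser $A$ of $C$, and $A$ contains at most two of them.
\end{Lemma}

\demo
Let $C'\ne C$ be such a group in $A$. Then $C\times C'$ is the whole
$n$-torsion of $A$. Its image in $A/C$ is cyclic and, by Smith theory, fixes a
single circle of $M/C$. The preimage of this circle is the axis of $C'$. Any
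other such group in $A$, different from $C$, has the same image in $A/C$. It
therefore has the same axis as $C'$, and equals $C'$.

Suppose that an odd prime $q$ divides $n$, and let $P$ be the Sylow $q$-subgroup
of $A$. Then $A$ is the centraliser of $P$. So the normaliser of $P$ permutes
the one or two groups just considered, and $A$ has index dividing $4$ in it.
Hence $P$ is a Sylow subgroup of $G$. The centralisers of all our rotation
groups are thus conjugate.

Suppose that $n$ is a power of $2$, so that $M$ is a $\Z/2$-homology sphere.
Conjugate $C$ and a second group into one Sylow $2$-subgroup, and embed the
latter in $SO(4)=(\S^3\times\S^3)/\pm1$. A rotation of order $4$ is represented
by a pair of quaternions of order $8$. Finite $2$-subgroups of $\S^3$ are cyclic
or generalised quaternion, and in such a group elements of order $8$ commute. So
the elements of order $4$ of the two groups commute, and Remark \ref{rem:axis}
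applies.
\qed

\bigskip

The main result of this section will also be applied to $JSJ$-pieces, so we
allow an auxiliary link. A \emph{hyperbolic triple} $(Y,K,L)$ consists of a knot
and a possibly empty link $L\subset Y$, which contains $K$ as a component or is
disjoint from it, such that $Y\setminus(K\cup L)$ is hyperbolic.

Two such triples are \emph{$n$-related} if there exist a closed manifold $M$, a
link $\tilde L\subset M$ with hyperbolic complement, and distinct commuting
rotation groups $C,C'$ of order $n$, with axes $\alpha,\alpha'$, which act
isometrically on $M\setminus\tilde L$ and satisfy
$$(M,\alpha,\tilde L)/C\cong(Y,K,L),\qquad
(M,\alpha',\tilde L)/C'\cong(Y',K',L').$$
We call $\beta=\alpha'/C\subset Y$ and $\beta'=\alpha/C'\subset Y'$ the
\emph{induced axes}.

\begin{Proposition}\label{prop:hyperbolic}
Let two hyperbolic triples be $n_i$-related for distinct integers
$n_1,\dots,n_k\ge3$, with $k\ge2$. Assume that the links are empty or that all
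$n_i$ are odd. Then:
\begin{enumerate}
\item[(i)] no component of $L$ is the induced axis for two different orders;
\item[(ii)] the $n_i$ are pairwise coprime;
\item[(iii)] $k\le3$.
\end{enumerate}
\end{Proposition}

\demo
Let $\pi$ be the set of primes dividing $n_1\cdots n_k$. The isometries of
$Y\setminus(K\cup L)$ which extend to $Y$ and preserve $K$ with its orientation
form an abelian group. Let $\bar A$ be its $\pi$-part, that is, the product of
its Sylow subgroups for the primes in $\pi$. Define $\bar A'$ in the same way.

Among the isometries of $M_i\setminus\tilde L_i$ which extend to $M_i$, the
groups $C_i$ and $C_i'$ have the same centraliser. Let $A_i$ be its $\pi$-part.
The group $A_i/C_i$ acts on $(Y,K,L)$, so it is conjugate to a subgroup of
$\bar A$. Conversely, the lifts of $\bar A$ to $M_i$ form a finite abelian group
containing $C_i$, which is conjugate to a subgroup of $A_i$. We may therefore
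identify
\begin{equation}\label{eq:quotient}
A_i/C_i=\bar A,\qquad A_i/C_i'=\bar A',\qquad
Y/\bar A= M_i/A_i= Y'/\bar A'.
\end{equation}

\noindent{\bf Parts (i) and (ii).} Call \emph{weight} of a circle the order of
its pointwise stabiliser. Let $m'$ be the weight of $K'$ for $\bar A'$. Then
$\alpha'_i$ has weight $m'n_i$ for $A_i$. Since $C_i$ acts freely on
$\alpha_i'$, the induced axis $\beta_i$ has weight $m'n_i$ for $\bar A$. So
the $\beta_i$ are distinct, which proves (i).

The group $\bar A$ preserves the three oriented circles $K,\beta_1,\beta_2$, so
it is cyclic by Lemma \ref{lem:smith}(b). An element of prime order fixes at
most one circle of $Y$, hence distinct circles have coprime weights. It follows
that $m'=1$ and that the $n_i$ are pairwise coprime.

\medskip

\noindent{\bf Part (iii).} Every prime in $\pi$ divides some $n_i$. So $\bar A$
acts freely off the circles $\beta_1,\dots,\beta_k$, whose weights are
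$n_1,\dots,n_k$. The same holds in $Y'$. The $\beta_i$ are disjoint from one
another and from $K$. Each is a component of $L$ or is disjoint from $L$,
because a rotation of odd order cannot preserve a link which crosses its axis.
In the second case $\beta_i$ is a closed geodesic.

Let $\Lambda\subset Y/\bar A$ be the image of
$K\cup L\cup\beta_1\cup\dots\cup\beta_k$. It is a link with hyperbolic
complement. Denote by $b_0$ the image of $K$ and by $b_j$ that of $\beta_j$, and
define $\Lambda'$ and $b_j'$ likewise. For each $i$, (\ref{eq:quotient}) gives
a diffeomorphism
$$f_i:(Y/\bar A,\Lambda)\longrightarrow(Y'/\bar A',\Lambda'),$$
since both links are the union of the image of $\tilde L_i$ with the singular
set of the orbifold $M_i/A_i$. This singular set has two components of order
$n_i$, the images of $\alpha_i$ and $\alpha_i'$, and one of order $n_j$ for each
$j\ne i$. Therefore
$$f_i(b_0)=b_i',\qquad f_i(b_i)=b_0',\qquad f_i(b_j)=b_j'\quad(j\ne0,i).$$
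So for $i\neq j$ the map $f_j^{-1}f_i$ permutes $b_0,\dots,b_k$ as the $3$-cycle
$(0\;i\;j)$.

By Mostow rigidity these maps give a finite group of isometries of the
complement of $\Lambda$. It preserves the meridians and induces the whole
alternating group on $\{b_0,\dots,b_k\}$. The stabiliser of $b_0$ acts
faithfully on a cusp and preserves a slope, so it has an abelian subgroup of
index at most two. It maps onto the alternating group of degree $k$, which has
no such subgroup when $k\ge4$.
\qed

\bigskip

\begin{Remark}\label{rem:eight}
A twin of a prime knot is prime. Indeed, by the equivariant sphere theorem and
the orbifold theorem, $K$ is prime exactly when $M_n(K)$ is irreducible and
different from $\S^3$.

The figure-eight knot has no twin of order $n\ge3$. For $n\ge4$, Lemma
\ref{lem:sylow} would give it a period $n$, whereas its only period is $2$. The
$3$-fold cover of any other prime knot is not flat: it is hyperbolic, or Seifert
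fibred with non-zero Euler number, or has a non-trivial $JSJ$-decomposition (see
Section \ref{sec:twins}). We exclude the figure-eight knot from now on.
\end{Remark}

\noindent{\bf Proof of part (iii) of Theorem \ref{thm:main}.}
The manifold $M_n(K)$ is hyperbolic. The deck groups of $K$ and of its $n$-twins
can be taken to be groups of isometries, and they are pairwise non-conjugate.
In particular the twins are hyperbolic. By Lemma \ref{lem:sylow} there is at
most one $n$-twin, and it is $n$-related to $K$, with empty links. Now apply
Proposition \ref{prop:hyperbolic}.
\qed

\section{Twins of a prime knot}\label{sec:twins}

Let $(Y,K)$ be a prime knot, $p$ an odd prime, $M=M_p(K)$, and $C$ the deck
group, with axis $\alpha$. The $JSJ$-tori of the exterior of $K$ cut $Y$ into
\emph{pieces}. The dual graph is a tree, whose \emph{root} is the piece
containing $K$. We call the root hyperbolic or Seifert fibred according to the
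type of its intersection with the exterior. In the second case $K$ is a fibre,
since $K$ is prime.

As in \cite[\S2]{BP}, it follows from \cite{BS} and the orbifold theorem that
these tori lift to the $JSJ$-tori of $M$, and that each piece of $M$ has the same
type as its image. Since $M$ is a $\Z/p$-homology sphere, its dual graph is also
a tree.

Each side $W$ of a $JSJ$-torus, in $Y$ or in $M$, has a \emph{longitude}
$\lambda_W$, the slope on $\partial W$ which is rationally null-homologous in
$W$. For a piece $V$, let $\hat V$ be obtained by replacing each complementary
component $W$ with a solid torus of meridian $\lambda_W$. By Mayer--Vietoris,
$\hat V$ is an integral homology sphere if $V\subset Y$, and a $\Z/p$-homology
sphere if $V\subset M$. A finite group acting on $V$ and preserving the
longitudes acts on $\hat V$.

A map of order $p$ of a torus $T$ which preserves a slope acts freely. We call it
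a \emph{translation}, and record it by the corresponding class in
$H_1(T;\Z/p)$.

\begin{Lemma}\label{lem:translation}
Let $T$ be a $C$-invariant $JSJ$-torus of $M$ and let $W$ be the side
containing $\alpha$. Then $C$ translates $T$ along $\lambda_W$, and $\lambda_W$
has non-zero linking number with $\alpha$.
\end{Lemma}

\demo
The longitudes of the two sides of $T/C$ form a basis of $H_1(T/C)$. The one
belonging to the side without $K$ has linking number zero with $K$. As $T$ is
connected, the other has linking number prime to $p$. Its preimage is thus a
single $C$-invariant curve, of slope $\lambda_W$.
\qed

\bigskip

So if $C$ preserves a piece $V$, it acts on $\hat V$ as a rotation group. Its
axis is $\alpha$ if $\alpha\subset V$, and otherwise it is the core of the solid
torus which replaces the side containing $\alpha$. The quotient is
$\widehat{V/C}$.

\medskip

We now fix some terms for a Seifert piece $V$. In $Y$ its base is planar. In $M$
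the base is orientable, being a branched cover of a planar one, and so it is
planar too. Cap it off to a sphere $S$, and \emph{mark} the points corresponding
to boundary tori, called \emph{holes}, and to exceptional fibres.

For $z\in S$, let $W_z$ be the complementary component of $V$ if $z$ is a hole,
and a fibred solid torus about the fibre otherwise. Orient the fibres. The
\emph{colour} of $z$ is the diffeomorphism type of $W_z$ together with the class
of the fibre in $H_1(\partial W_z)$. The \emph{multiplicity} of $z$ is the
geometric intersection number of the fibre with the longitude of $W_z$, which
for a solid torus means the boundary of a meridian disc.

The circle action on $V$ extends to $\hat V$, where a point of multiplicity zero
gives a circle of fixed points. As $\hat V$ is a rational homology sphere, there
is at most one such point, and if there is none the Euler number $e(\hat V)$ is
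non-zero. For $V\subset Y$ the multiplicities are pairwise coprime
\cite[\S7]{EN}.

A Seifert piece of $M$ has at least three marked points. It is not the twisted
$I$-bundle over the Klein bottle, since its image in $Y$ would then contain a
Klein bottle. Its fibration over $S$ is therefore unique up to isotopy, or up to
diffeomorphism if $V=M$. By \cite{MS} and \cite{BLP} we may assume that all the
actions of order $p$ below preserve the $JSJ$-tori and are \emph{geometric} on
invariant pieces: they are isometric, or they commute with the circle action.
In the second case a group of order $p$ either is the subgroup $F$ of order $p$
of the circle, or rotates $S$ about two \emph{poles}.

\begin{Lemma}\label{lem:seifert}
Let $V$ be a Seifert piece of $M$.
\begin{enumerate}
\item[(a)] Every colour-preserving diffeomorphism of $S$ is induced by a
diffeomorphism of $M$ preserving $V$. If it fixes a hole $x$, the latter can be
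chosen isotopic to the identity on $W_x$.
\item[(b)] Let $h,h'$ be diffeomorphisms of order $p$ of $M$ which preserve $V$
and rotate $S$. After a conjugation as in (a), $h'$ belongs to
$\langle h\rangle\times F$ on $V$. The conjugation can be chosen to fix any
common poles. If a hole $x$ is a common pole, $h$ and $h'$ need only be defined
outside $W_x$.
\end{enumerate}
\end{Lemma}

\demo
{\bf (a)} Isotopies and Dehn twists of $S$ lift. It remains to lift a half twist
exchanging two points $z,z'$ of the same colour. Let $\phi:W_z\to W_{z'}$
preserve the fibre class. Trivialise the fibration over a pair of pants around
$z$ and $z'$ so that $\phi$ matches the two boundary sections. The product of
the half twist with the identity then extends by $\phi$ and $\phi^{-1}$.

{\bf (b)} Since $p\ge3$, the number of marked points of a given colour, taken
modulo $p$, is the number of poles of that colour. By (a) we may thus assume
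that $h$ and $h'$ have the same poles. Replace $h'$ by a power so that the angles
of rotation agree. The two rotations have equally many orbits of each colour,
so by (a) again we may assume that they coincide.

Off the marked points and the poles, $h^{-1}h'$ now rotates each fibre by an
amount given by a circle-valued function $u$ on the base. The maps $h$ and $h'$
agree on each $H_1(\partial W_z)$. At a pole both are trivial. Elsewhere both
preserve fibres and longitudes, and these are independent because a point of
multiplicity zero must be a pole. Hence $u$ lifts to a real function.

Since $h$ and $h'$ have order $p$, the sum of this function over an orbit is a
constant integer $m$. So it differs from the constant $m/p$ by a function of the
form $g\circ h-g$. Rotating the fibres by $g$ conjugates $h'$ to the product of
$h$ and an element of $F$. The actions on the remaining solid tori are determined
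up to conjugacy by those on their boundaries.
\qed

\bigskip

The next lemma extends a result of \cite[\S3]{BP}.

\begin{Lemma}\label{lem:extension}
{\rm (a)} Let $W$ be a side of a $JSJ$-torus of $M$. Two diffeomorphisms $h,h'$
of order $p$ of $W$ which induce the same translation of $\partial W$ are
conjugate, by a map isotopic to the identity on $\partial W$.

{\rm (b)} Two deck groups of order $p$ of $M$ which preserve a piece and coincide
on it are conjugate.
\end{Lemma}

\demo
For (a) we use induction on the number of pieces. Let $V\subset W$ be the piece
containing $\partial W$. If $V$ is hyperbolic, $h$ and $h'$ are isometries which
agree on a cusp, so they agree on $V$. If $V$ is Seifert fibred, either both lie
in $F$, or both rotate $S$ and Lemma \ref{lem:seifert} puts $h'$ in
$\langle h\rangle\times F$. These groups act faithfully on $\partial W$ by
translations, so again $h=h'$ on $V$.

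On an invariant component of $W\setminus V$ we apply the inductive hypothesis.
On an orbit of $p$ components $W_j=h^j(W_0)$ we conjugate by the map equal to
$h'^jh^{-j}$ on $W_j$. The same two observations deduce (b) from (a).
\qed

\bigskip

\begin{Proposition}\label{prop:spine}
Let $K'$ be a $p$-twin of $K$. Its deck group $C'$, with axis $\alpha'$, can be
chosen up to conjugacy so that:
\begin{enumerate}
\item[(i)] each piece $V$ on the segment of the $JSJ$-tree of $M$ joining
$\alpha$ to $\alpha'$ is invariant under $C$ and $C'$, and these generate a group
$\Z/p\oplus\Z/p$ on $V$;
\item[(ii)] a torus of $\partial V$ which is not on this segment is not
invariant under both groups.
\end{enumerate}
\end{Proposition}

\demo
Automorphisms of odd order of a finite tree fix its centre pointwise. So some
piece $V$ is invariant under all deck groups of order $p$. Suppose that $V$ is
hyperbolic. The isometries of $V$ which extend to $M$ form a finite group acting
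on $\hat V$, and its Sylow $p$-subgroups are abelian by Lemma \ref{lem:smith}.
If $V$ is Seifert fibred, we use Lemma \ref{lem:seifert}(b) instead. In either
case all the deck groups can be conjugated into one abelian $p$-group on $V$.

By Lemma \ref{lem:extension}, $C$ and $C'$ are distinct on $V$, so they have
distinct axes in $\hat V$. Suppose that $\alpha$ lies in a complementary
component $W$. Then $W$ is invariant under both groups and does not contain
$\alpha'$. Let $V_1\subset W$ be the piece adjacent to $V$. If $V_1$ is
hyperbolic, the groups commute on it because they translate one cusp. If it is
Seifert fibred, Lemma \ref{lem:seifert}(b) makes them commute on it, after a
conjugation supported in $W$. They are distinct on $V_1$, because they are
distinct on $\partial W$.

We continue until we reach $\alpha$, and then proceed likewise towards
$\alpha'$. This proves (i). Part (ii) is Lemma \ref{lem:smith}(b) applied to
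$\hat V$.
\qed

\bigskip

\noindent{\bf Proof of part (i) of Theorem \ref{thm:main}.}
Suppose that $K$ has two inequivalent $p$-twins. As above, conjugate the three
deck groups into one $p$-group on a central piece $V$. All three have fixed
points in $\hat V$, so two of them coincide on $V$ by Lemma \ref{lem:smith}(a).
These two are conjugate by Lemma \ref{lem:extension}, a contradiction.
\qed

\bigskip

Call the segment in Proposition \ref{prop:spine} the \emph{spine}, and let $l$ be
its number of edges. It projects to paths $\gamma$ and $\gamma'$ of length $l$
in the trees of $K$ and $K'$, starting at the roots. The \emph{depth} of a piece
is its distance from the root. The piece of $\gamma$ at depth $t$ and the piece
of $\gamma'$ at depth $l-t$ are images of the same piece of $M$. We call them
\emph{partners}.

A \emph{branch} at a piece $V\subset Y$ is a complementary component not
containing $K$. Its \emph{height} is the largest distance in the tree from $V$ to
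one of its pieces. A \emph{side branch} of $\gamma$ is a branch at a piece of
$\gamma$ which contains no piece of $\gamma$. The side branches at two partners
are the images of the same complementary components in $M$, and the projections
preserve heights. Hence:

\begin{quote}
$(*)$\quad The side branches at two partners have the same set of heights.
\end{quote}

From now on $K'$ is a twin of $K$ for several odd primes $p_i$, and we index the
above objects by $i$.

\begin{Lemma}\label{lem:partners}
Let $V\subset Y$ and $V'\subset Y'$ be partners for both $p_1$ and $p_2$, and let
$V_i\subset M_i$ be the piece above them.
\begin{enumerate}
\item[(a)] The paths $\gamma_1$ and $\gamma_2$ do not leave $V$ through the same
torus.
\item[(b)] If $V$ is Seifert fibred, both $C_i$ and $C'_i$ rotate the base of
$V_i$. The image $\beta_i\subset\hat V$ of the axis of $C_i'$ has multiplicity
divisible by $p_i$, and $\beta_1\ne\beta_2$.
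\end{enumerate}
\end{Lemma}

\demo
If $V$ is hyperbolic, then $\hat V$ and $\hat V'$, with their branch knots and the
cores of their filling tori, are $p_i$-related hyperbolic triples. So (a)
follows from Proposition \ref{prop:hyperbolic}(i). In the Seifert case (a)
follows from (b), which we now prove. The group $C_i\times C_i'$ acts on the base
through a cyclic group, so it contains $F$.

Suppose that $V$ has a point of multiplicity zero. Then so has $V_i$, and $F$ has
fixed points in $\hat V_i$. So one of $C_i,C'_i$ is $F$ and the other rotates the
base. The numbers of side branches at $V$ and $V'$ are then in the ratio
$p_i^{\pm1}$. They are not zero: $V$ has no exceptional fibre, so it has at
least two branches. But they do not depend on $i$, because $l_i$ is the sum of
the depths of $V$ and $V'$. This is a contradiction.

The Euler numbers are therefore defined and non-zero. Taking the quotient by $F$
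multiplies the Euler number by $p_i$, while taking the quotient by a rotation of
the base divides it by $p_i$. So $|e(\hat V)/e(\hat V')|$ is $p_i^{\pm2}$ if one
of the two groups is $F$, and $1$ otherwise. As it does not depend on $i$, both
groups rotate the base.

Let $a'$ be the multiplicity of the branch knot in $\hat V'$. Its preimage is the
axis of $C_i'$, which also has multiplicity $a'$. The group $C_i$ acts freely on
this axis and permutes generic fibres freely. Hence $\beta_i$ has multiplicity
$p_ia'$.
\qed

\bigskip

Let $s$ be the depth of the last piece common to $\gamma_1$ and $\gamma_2$, and
define $s'$ in the same way from $\gamma'_1$ and $\gamma'_2$. The next
proposition locates the partial symmetries.

\begin{Proposition}\label{prop:lengths}
If $K'$ is a $p_1$-twin and a $p_2$-twin of $K$, then $l_1=l_2=s+s'$.
\end{Proposition}

\demo
Assume $l_1\le l_2$. When $l_i>s$, let $B_i$ be the branch at the last common
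piece which contains the rest of $\gamma_i$. Define $B_i'$ similarly. Note that
$B_1$ is a side branch of $\gamma_2$, and $B_2$ of $\gamma_1$.

\medskip

\noindent{\bf Step 1.} \emph{We have $l_1\le s+s'$.}

Otherwise all four branches exist. The $p_1$-partner of the piece carrying $B_2$
has depth $l_1-s>s'$, so it lies in $B_1'$. By $(*)$, $B_1'$ is strictly higher
than $B_2$. Exchanging both the knots and the primes shows that $B_2$ is strictly
higher than $B'_1$, a contradiction.

\medskip

\noindent{\bf Step 2.} \emph{We have $l_1=l_2$.}

Suppose that $l_1<l_2$, so that $B_2$ and $B_2'$ exist. We shall show that $K$
and $K'$ are equivalent.

\begin{Claim}\label{claim:branch}
We have $l_1=s+s'$, and there is a diffeomorphism $\phi:B_2\to B_2'$ which
matches the longitudes of both sides of $\partial B_2$ and $\partial B'_2$.
\end{Claim}

\demo
The piece of $\gamma_1'$ at depth $l_1-s\le s'$ also lies on $\gamma'_2$. By $(*)$
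it carries a side branch $D$ of $\gamma'_1$ with the same height as $B_2$.
Suppose that $D$ is also a side branch of $\gamma_2'$. Then by $(*)$ the piece of
$\gamma_2$ at depth $l_2-l_1+s$ carries a branch of that height. This is
impossible, since that piece lies in $B_2$. So $D=B_2'$ and $l_1=s+s'$.

This shows also that $B_2'$ is the only side branch of $\gamma_1'$ of its height
at this piece. By symmetry the same holds for $B_2$. Their preimages in $M_1$
therefore coincide, and the components of this preimage form a single orbit under
each of $C_1$ and $C'_1$. By Proposition \ref{prop:spine}(ii) there are $p_1$
components. One of them, $\tilde D$, maps diffeomorphically to both $B_2$ and
$B_2'$. This defines $\phi$.

Let $\mu,\mu'\in H_1(\partial\tilde D)$ be the lifts of the longitudes of
$Y\setminus B_2$ and $Y'\setminus B_2'$. The classes $\sum_{c\in C_1}c\mu$ and
$\sum_{c'\in C'_1}c'\mu'$ bound in the complement of the $p_1$ components, so
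their intersection number is zero. If $c\tilde D=c'\tilde D$, then $c^{-1}c'$ acts
on $\partial\tilde D$ as a translation, hence trivially on homology. So this
intersection number equals $p_1\,\mu\cdot\mu'$, and $\mu=\pm\mu'$.
\qed

\bigskip

We now work in $M_2$. Let $W$ and $W'$ be the preimages of $B_2$ and $B_2'$, so
that $\alpha'\subset W$ and $\alpha\subset W'$. Let $U,U'$ be the closures of their
complements and put $T=\partial W$, $T'=\partial W'$.

Since $H_1(B_2)\cong H_1(B'_2)\cong\Z$, the map $\phi$ lifts to the cyclic covers,
giving $\psi:W\to W'$. It takes $\lambda_W$ to $\lambda_{W'}$ and $\lambda_U$ to
$\lambda_{U'}$. By Lemma \ref{lem:translation}, the groups $\psi C_2'\psi^{-1}$
and $C_2$ induce the same translations of $T'$. By Lemma \ref{lem:extension}(a)
we may assume that they are equal on $W'$, without changing the isotopy class of
$\psi$ on $T$.

Then $\psi(\alpha')=\alpha$. So $\psi$ carries the $l_2-s$ tori of the spine
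in $W$, in order from the boundary, to the $l_2-s'$ tori of the spine in $W'$.
Hence $s=s'$. As $l_2>2s$, we have $T'\subset W$, $\psi(T')=T$ and $\psi(U')=U$.

\begin{Claim}\label{claim:square}
The map $\psi^2$ acts trivially on $H_1(T)$.
\end{Claim}

\demo
Let $Z=W\cap W'$ be the region between $T$ and $T'$, regarded as a collar if
$T=T'$. By Alexander duality $H_1(Z;\Q)$ has dimension two. Linking numbers with
$\alpha$ and $\alpha'$ map it to $\Q^2$. By Lemma \ref{lem:translation}, each of
$\lambda_U,\lambda_{W'}$ spans the first coordinate axis and each of
$\lambda_W,\lambda_{U'}$ spans the second. So the rational first homology groups
of $T$, $Z$ and $T'$ are all identified with $\Q^2$, and $\psi$ exchanges the two
axes.

The intersection forms of $T$ and $T'$, oriented as $\partial Z$, are opposite
under this identification. Since $\psi$ preserves the orientation of $Z$ and
exchanges $T$ and $T'$, it has determinant $-1$ on $\Q^2$. An antidiagonal matrix
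of determinant $-1$ is an involution.
\qed

\bigskip

By Claim \ref{claim:square}, the maps $\psi:W\to W'$ and $\psi^{-1}:U\to U'$ agree
on $T$ up to isotopy. They glue to a diffeomorphism of $M_2$, which conjugates
$C_2'$ to a group equal to $C_2$ on $W'$. By Lemma \ref{lem:extension}(b), $K$ and
$K'$ are equivalent. This contradiction completes Step 2.

\medskip

\noindent{\bf Step 3.} \emph{The common length $l$ equals $s+s'$.}

By Step 1, $l\le s+s'$. So the pieces at depth $l-s'$ on $\gamma_1$ and at depth
$s'$ on $\gamma_1'$ are partners for both primes. If $l-s'<s$, then $\gamma_1$ and
$\gamma_2$ leave the first of them through the same torus, contrary to Lemma
\ref{lem:partners}(a).
\qed

\bigskip

\noindent{\bf Proof of part (ii) of Theorem \ref{thm:main}.}
Suppose that $K'$ is a twin of $K$ for four odd primes. By Proposition
\ref{prop:lengths} all four spines have the same length $l$, and
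$s_{ij}+s'_{ij}=l$ for each pair of indices.

For three paths issuing from the root of a tree, the smallest of the three
numbers $s_{ij}$ occurs at least twice. The same holds for the $s'_{ij}$, so the
largest $s_{ij}$ also occurs at least twice. Hence all the $s_{ij}$ are equal.
There are therefore pieces $V\subset Y$ and $V'\subset Y'$ which are partners for
all four primes.

\medskip

\noindent{\bf Case (a)}: \emph{$V$ is hyperbolic.} The filled pieces give two
hyperbolic triples which are related for four odd orders. This contradicts
Proposition \ref{prop:hyperbolic}(iii).

\medskip

\noindent{\bf Case (b)}: \emph{$V$ is Seifert fibred.} Orient the fibres of $V$
and $V'$. For each $i$ the two lifted orientations of the fibres of $V_i$ agree or
are opposite. After renumbering, and reversing the fibres of $V'$ if necessary,
they agree for $i=1,2$.

By Lemma \ref{lem:partners}(b), $C_2$ and $C_2'$ induce the same group of
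rotations of the base of $V_2$. So, apart from the images of the poles, the
points of the bases of $V$ and $V'$ correspond bijectively, with the same colours.
The point $\beta_1$ is not the image of a pole, and its multiplicity is divisible
by $p_1$. By coprimality it must correspond to $\beta_1'$, the image in $\hat V'$
of the axis of $C_1$. Thus $\beta_1$ and $\beta_1'$ have the same colour.

Now let $x$ and $y$ be the poles in the base of $V_1$ given by the axes of $C_1$
and $C_1'$ respectively. Then $W_y$ and $W_x$ are the $p_1$-fold cyclic unbranched
covers of $W_{\beta_1}$ and $W_{\beta_1'}$, and the oriented fibres lift. So $x$
and $y$ have the same colour. By Lemma \ref{lem:seifert}(a), some diffeomorphism
of $M_1$ exchanges them. It conjugates $C_1$ to a group with poles $x,y$ and axis
over $y$.

By Lemma \ref{lem:seifert}(b) we may assume that this group lies in $C_1'\times F$
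on $V_1$. It has the same axis as $C_1'$, so it equals $C_1'$ on $V_1$. By Lemma
\ref{lem:extension}(b), $K$ and $K'$ are equivalent, a contradiction.
\qed

\section{Examples}

Nakanishi \cite{Na} and Sakuma \cite{Sa} obtained twins from a two-component link
by exchanging the roles of its components. Zimmermann \cite{Z2} obtained knots
which are twins for two orders from a three-component link whose components can
be permuted cyclically but not transposed. We use the same scheme with more
components.

\subsection{Links with prescribed permutations}

\begin{Proposition}\label{prop:link}
Let $H=H_0\cup\dots\cup H_k$ be a union of fibres of the Hopf fibration, with
$k\ge2$, and let $Q$ be a finite group acting freely on $\S^3$ and preserving $H$.
There is a hyperbolic link $L=L_0\cup\dots\cup L_k\subset\S^3$ such that:
\begin{enumerate}
\item[(i)] every sublink with $k$ components is equivalent to a union of $k$ Hopf
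fibres;
\item[(ii)] the permutations of $\{0,\dots,k\}$ induced by diffeomorphisms of
$(\S^3,L)$ are exactly those induced by $Q$ on $H$.
\end{enumerate}
\end{Proposition}

A compact $3$-manifold with boundary is \emph{excellent} if it is irreducible,
boundary-irreducible, atoroidal, anannular and not a ball. We need three known
results.
\begin{itemize}
\item A proper $1$-manifold in a compact connected orientable $3$-manifold,
meeting each boundary sphere at least twice, is homotopic relative to its ends to
one with excellent exterior \cite[Theorem 1.1]{My}.
\item The union of two excellent manifolds along a boundary subsurface of negative
Euler characteristic is excellent, provided that this subsurface and its
complement in the boundary are incompressible on each side \cite[Lemma 2.1]{My}.
\item There is a tangle with excellent exterior, with the same ends as the trivial
$(k+1)$-string tangle, which becomes trivial relative to the boundary when any one
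string is removed. It is an almost identical imitation of the trivial tangle
\cite[Theorem 1.1]{Ka}.
\end{itemize}

\demo
Choose a knot $J$ in $\S^3\setminus H$, disjoint from its $Q$-translates, with
${\rm lk}(J,H_j)=j$. Let $J^\pm$ be the boundary curves of a thin annulus with core
$J$.

In $\S^3/Q$, take a small ball in the exterior of the image of $H\cup J^\pm$. Join
it to the image of $H$ by $k+1$ arcs whose lifts, starting from one lift of the
ball, end on $H_0,\dots,H_k$ respectively. We may assume that the complement of
the ball and the arcs in this exterior is excellent. A regular neighbourhood of
the ball and the arcs is a ball meeting the image of $H$ in a trivial tangle.
Replace that tangle by the one above, and lift to $\S^3$.

We obtain a $Q$-invariant link $H^*\cup QJ^\pm$, which is hyperbolic by the gluing
result and Thurston's theorem. Each lifted ball contains exactly one string of
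each $H^*_j$. So deleting $H_j^*$ gives back the link
$(H\setminus H_j)\cup QJ^\pm$.

Now perform $1/N$-surgery on the translates of $J^+$ and $(-1/N)$-surgery on those
of $J^-$, with the framings given by the annuli. Let $L$ be the image of $H^*$.
Once some $H_j^*$ is deleted, these surgeries are undone by twists along the
annuli, which take the cores to $QJ^\pm$. So the ambient manifold is $\S^3$, and
(i) holds. It also follows that the absolute linking numbers of each core with
$L_0,\dots,L_k$ are obtained from $(0,\dots,k)$ by a permutation induced by $Q$.

The group $Q$ acts on $(\S^3,L)$. For large $N$, the link $L$ is hyperbolic and the
cores are shorter than all other primitive closed geodesics \cite[Chap. 5]{Th}. A
diffeomorphism of $(\S^3,L)$ then permutes the cores up to homotopy, and it
preserves absolute linking numbers. This proves (ii).
\qed

\subsection{Twins in Seifert fibred homology spheres}

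\noindent{\bf Proof of Theorem \ref{thm:examples}.}
Let $L$ be given by Proposition \ref{prop:link}, and put $n_0=1$. For a
permutation $\sigma$ of $\{0,\dots,k\}$, let $Y_\sigma$ be the cover of $\S^3$ with
group $R=\bigoplus_j\Z/n_j$, in which a meridian of $L_{\sigma(j)}$ generates the
$j$-th summand. By Proposition \ref{prop:link}(i), $Y_\sigma$ is $\Sigma$, with an
orientation that does not depend on $\sigma$.

The linking numbers of $L$ are $\pm1$, so the preimage $K_\sigma$ of
$L_{\sigma(0)}$ is connected. By the orbifold theorem $K_\sigma$ is hyperbolic and
$R$ acts on its complement by isometries.

\begin{Claim}\label{claim:distinct}
The knots $K_\sigma$ and $K_\tau$ are equivalent if and only if $\tau\sigma^{-1}$
is induced by $Q$.
\end{Claim}

\demo
A symmetry of $L$ inducing $\tau\sigma^{-1}$ lifts to an equivalence. Conversely,
consider the group of isometries of $Y_\sigma\setminus K_\sigma$ which extend to
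$Y_\sigma$ and preserve the oriented knot. It is abelian and contains $R$, so it
preserves the $k$ oriented axes of $R$. By Lemma \ref{lem:smith}(b) it is cyclic,
and $R$ is its only subgroup of order $n_1\cdots n_k$. An equivalence is homotopic
to an isometry of the complements, which must then conjugate the two actions of
$R$. It descends to a symmetry of $L$ inducing $\tau\sigma^{-1}$.
\qed

\bigskip

Write $K=K_{\rm id}$ and $K_i=K_{(0\,i)}$. Both $M_{n_i}(K)$ and $M_{n_i}(K_i)$ are
the cover of $\S^3$ with group $\Z/n_i\oplus R$, branched along
$L_0,L_1,\dots,L_k$ with orders $n_i,n_1,\dots,n_k$.

For (i), take $Q$ trivial. By Claim \ref{claim:distinct}, each $K_i$ is an
$n_i$-twin of $K$.

For (ii), let $Q$ be the binary tetrahedral group acting on $\S^3$ by left
multiplication, and let $H$ consist of the four Hopf fibres over the vertices of
an invariant tetrahedron. Then $Q$ induces exactly the even permutations of
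$\{0,1,2,3\}$. By Claim \ref{claim:distinct}, the knots $K_1$, $K_2$ and $K_3$ are
equivalent to one another but not to $K$.
\qed

\end{document}
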